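\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\idx}{\operatorname{idx}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Nrd}{\operatorname{Nrd}}

\title{An elementary construction of isometries of\\
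even unimodular lattices\footnote{MSC(2020): 11H56, 14J28.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Y.~Takada used local-global theory to show that the even unimodular lattice of
signature $(n,n)$ has semisimple isometries with prescribed characteristic
polynomial and prescribed indices modulo $4$ on the eigenspaces for $\pm1$.
We construct such isometries from a companion matrix, by linear algebra over
$\bZ$. The construction also removes his restriction on the multiplicities of
$\pm1$. As an application, we give a short proof of his criterion for a Salem
number of degree $10$ or $18$ to be the dynamical degree of an automorphism of a
nonprojective K3 surface.
\end{abstract}

\section{Introduction}
The Torelli theorem turns questions on automorphisms of K3 surfaces into
questions on lattices. This led B.H.~Gross and C.T.~McMullen \cite{GM02} to the
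following problem.

\begin{question}\label{q:GM}
Given $r\equiv s\bmod 8$, what are the characteristic polynomials of the
isometries of even unimodular lattices of signature $(r,s)$?
\end{question}

The main theorem of Y.~Takada's article \cite{Ta25} is an existence theorem for
$r=s$, from which he reaches other signatures by comparison. We give an
elementary proof of a stronger form of that theorem.

\subsection{Recent developments}
For a monic polynomial $F$ with $F(0)\neq0$, put
$F^*(X)=F(0)^{-1}X^{\deg F}F(X^{-1})$, and call $F$ \textit{$*$-symmetric} if
$F^*=F$. The characteristic polynomial $F$ of a semisimple isometry of an even
unimodular lattice of rank $2n$ is $*$-symmetric, and
\begin{equation}\label{eq:Square}
|F(1)|,\quad |F(-1)|,\quad (-1)^nF(1)F(-1)\quad\text{are squares, possibly $0$;}
\tag{Square}
\end{equation}
see \cite[Theorem 6.1]{GM02} and \cite[Corollary 4.3]{Ta23}.
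E.~Bayer-Fluckiger and L.~Taelman \cite{BT20} answered Question \ref{q:GM} for
powers of irreducible polynomials. For general $F$ there is a local-global
obstruction, which was described by Bayer-Fluckiger \cite{Ba20,Ba21,Ba22} and,
including isometries of determinant $-1$, by Takada \cite{Ta23}. Their theory
combines equivariant Witt groups, a separate study of the prime $2$, and
local-global principles for quadratic and hermitian forms. It has since been
applied to hyperk\"ahler manifolds \cite{BMS26}.

\subsection{Main results}
The \textit{index} of a real inner product space of signature $(r,s)$ is $r-s$.
For a semisimple isometry $t$ and a $*$-symmetric irreducible polynomial
$g\in\bR[X]$, let $\idx_t(g)$ be the index of $\ker g(t)$. We write
$\Lambda_{n,n}$ for the even unimodular lattice of signature $(n,n)$.

Let $F\in\bZ[X]$ be $*$-symmetric of degree $2n$, and write
\[ F=(X-1)^{m_+}(X+1)^{m_-}P,\qquad P(1)P(-1)\neq0. \]
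Evaluating $P^*=P$ at $1$ and $-1$ shows that $P(0)=1$ and that $P$ has even
degree $2k$. Hence $m_+\equiv m_-\bmod2$. Let $e(P)\in\{\pm1\}$ be the sign of
$(-1)^kP(1)P(-1)$.

\begin{theorem}\label{th:main}
Let $F\in\bZ[X]$ be a $*$-symmetric polynomial of degree $2n$ such that $|F(1)|$
and $|F(-1)|$ are squares. Let $i_+,i_-$ be integers with
\begin{equation}\label{eq:ipm}
|i_\pm|\leq m_\pm,\qquad i_\pm\equiv m_\pm\bmod2,\qquad
i_++i_-\equiv1-e(P)\bmod4.
\end{equation}
Then $\Lambda_{n,n}$ has a semisimple isometry $t$ with characteristic polynomial
$F$ such that $\idx_t(X-1)\equiv i_+$ and $\idx_t(X+1)\equiv i_-\bmod4$.
\end{theorem}

Takada \cite[Theorem 1.4]{Ta25} proves this under the further assumption that
either $m_+\neq1$ and $m_-\neq1$, or $F$ is a product of cyclotomic
polynomials.\footnote{Numbers refer to the arXiv version of \cite{Ta25}.
Condition \eqref{eq:Square} is a standing hypothesis there, and our $e(P)$ is
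the sign defined in its \S5.1.} At the end of \cite[\S5.1]{Ta25} he leaves open
whether multiplicity $1$ can be allowed in general. Theorem \ref{th:main} shows
that it can. Thus his method of computing the obstruction by comparison with an
isometry of $\Lambda_{n,n}$ \cite[Theorem 1.3]{Ta25} applies to every $F$
satisfying \eqref{eq:Square}. We also obtain the following.

\begin{corollary}\label{cor:split}
A monic polynomial $F\in\bZ[X]$ of degree $2n$ is the characteristic polynomial
of a semisimple isometry of $\Lambda_{n,n}$ if and only if it is $*$-symmetric
and satisfies \eqref{eq:Square}.
\end{corollary}

The proof in \cite{Ta25} applies the local-global theory to suitable factors of
$F$, with case analyses for $m_+=m_-=2$ and for cyclotomic polynomials. Ours
uses no completions or Hasse--Witt invariants. The companion matrix of
$(X^2-1)P$ always preserves an explicit even unimodular form of index $0$, and
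its eigenvectors for $\pm1$ have norms $2P(\pm1)$ up to sign. It remains only to
make this isometry semisimple and to add or remove hyperbolic planes.

Both ingredients have precedents. Invariant forms for companion matrices occur
in the theory of hypergeometric groups \cite{BH89}. Jouve and
Rodriguez-Villegas \cite{JR14} used them to prescribe characteristic polynomials
over fields. Iwasaki and Takada \cite[Theorem 1.1]{IT22} attach an even lattice
to a coprime anti-palindromic and palindromic pair of degree $2N$, and it is
unimodular when the resultant is $\pm1$. Our form is the degenerate case in
which the palindromic polynomial is replaced by $X^N$, so that the condition on
the resultant is automatic. The second ingredient, reduction by a stable
isotropic subspace, is standard in the theory of Witt groups; see
\cite[\S3]{BT20}.

We also reprove the application in \cite{Ta25}. By Hensel's lemma, a monic
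irreducible polynomial $g\in\bZ_p[X]$ reduces modulo $p$ to a power of a monic
irreducible polynomial $h_g\in\bF_p[X]$. For monic $f,f'\in\bZ[X]$, let
$\Pi(f,f')$ be the set of primes $p$ such that $f$ and $f'$ have $*$-symmetric
irreducible factors $g$ and $g'$ in $\bZ_p[X]$ with $h_g=h_{g'}$. Let $\Phi_l$
denote the $l$-th cyclotomic polynomial, and put
\begin{align*}
\cC_{10}&=\{1,2,3,4,5,6,7,8,9,10,11,12,14,15,16,18,21,22,24,28,30,36,42\},\\
\cC_{18}&=\{1,2,3,4,6,12\}.
\end{align*}

\begin{theorem}[{\cite[Theorem 1.5]{Ta25}}]\label{th:K3}
A Salem number of degree $d\in\{10,18\}$ with minimal polynomial $S$ is the
dynamical degree of an automorphism of a nonprojective K3 surface if and only if
$\Pi(S,\Phi_l)\neq\emptyset$ for some $l\in\cC_d$.
\end{theorem}

Earlier results in these degrees are due to Bayer-Fluckiger \cite{Ba22}. Since
the statement involves $p$-adic factors, its proof needs some local arguments.
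We derive them from textbook facts, without the obstruction theory.

Section \ref{sec:prelim} contains two lemmas of linear algebra, and
Theorem \ref{th:main} is proved in \S\ref{sec:index0}. The remaining sections
serve only the application: \S\ref{sec:change} explains how to change the index
of an isometry, and \S\ref{sec:K3} proves Theorem \ref{th:K3}.

\section{Inner products and isometries}\label{sec:prelim}
An \textit{inner product} is a nondegenerate symmetric bilinear form, usually
denoted by $b$. We write $\langle a_1,\dots,a_m\rangle$ for a diagonal form, and
$V(-1)$ for $V$ with its form negated. Direct sums of inner product spaces are
orthogonal. A \textit{lattice} over $\cO=\bZ$ or $\bZ_p$ is a free $\cO$-module
of finite rank with an $\cO$-valued inner product. It is \textit{even} if
$b(x,x)\in2\cO$ for all $x$, and \textit{unimodular} if its Gram matrix is
invertible over $\cO$. An even unimodular lattice over $\bZ$ has index divisible
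by $8$, and one of index $0$ is determined by its rank \cite[Chapter V]{Se73}.

\begin{lemma}\label{lem:reduction}
Let $t$ be an isometry of an even unimodular lattice $\Lambda$ over $\cO$, and
let $W$ be a $t$-stable totally isotropic subspace of $V=\Lambda\otimes\bQ$. Then
\[ \Lambda_W=(\Lambda\cap W^\perp)/(\Lambda\cap W) \]
is a $t$-stable even unimodular lattice in $W^\perp/W$. If $t$ has characteristic
polynomial $F$ on $V$ and $g$ on $W$, then it has characteristic polynomial
$F/(gg^*)$ on $\Lambda_W$. For $\cO=\bZ$, the lattices $\Lambda$ and $\Lambda_W$
have the same index.
\end{lemma}
\begin{proof}
The lattice $\Lambda_W$ is clearly even and $t$-stable. Since
$\Lambda\cap W^\perp$ is a direct summand of the module $\Lambda$, any linear
form on $\Lambda_W$ is induced by one on $\Lambda$, hence by $b(x,\cdot)$ for
some $x\in\Lambda$. This form vanishes on $W$, so $x\in W^\perp$. Thus
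$\Lambda_W$ is unimodular. As $V/W^\perp$ is dual to $W$, the characteristic
polynomial of $t$ on it is $g^*$. Finally, as an inner product space, $V$ is the
sum of $W^\perp/W$ and $\dim W$ hyperbolic planes.
\end{proof}

\begin{lemma}\label{lem:semisimple}
Let $t$ be an isometry of $\Lambda=\Lambda_{n,n}$ with characteristic polynomial
$F$. Then $\Lambda_{n,n}$ has a semisimple isometry $t'$ with characteristic
polynomial $F$ and the following property. If $\epsilon=\pm1$ is a simple root
of $F$, and $tu=\epsilon u$ with $b(u,u)\neq0$, then $t'$ has an
$\epsilon$-eigenvector of norm $b(u,u)$.
\end{lemma}
\begin{proof}
Let $W$ be a maximal $t$-stable totally isotropic subspace of
$\Lambda\otimes\bQ$. By maximality, every $t$-stable subspace $Y$ of $W^\perp/W$
satisfies $Y\cap Y^\perp=0$, and so has the $t$-stable complement $Y^\perp$.
Hence $t$ is semisimple on $\Lambda_W$.

The characteristic polynomial $g$ of $t|_W$ lies in $\bZ[X]$ and has
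$g(0)=\pm1$. Let $A$ be the direct sum of the companion matrices of its
irreducible factors, taken with multiplicity. Then
$\operatorname{diag}(A,(A^{\mathsf T})^{-1})$ is a semisimple isometry of the
lattice with Gram matrix
$\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$, with characteristic
polynomial $gg^*$. By Lemma \ref{lem:reduction}, its sum with $(\Lambda_W,t)$ is
a semisimple isometry $t'$ of $\Lambda_{n,n}$ with characteristic polynomial $F$.

If $u$ is as in the statement, then $u\notin W$, so $\epsilon$ is not an
eigenvalue of $t|_W$. Thus $W=(t-\epsilon)W$ is orthogonal to $u$, and the class
of $u$ in $W^\perp/W$ is the required eigenvector.
\end{proof}

\section{Isometries on even unimodular lattices of index $0$}\label{sec:index0}
We denote by $V_\pm$ the rational eigenspace of an isometry for the eigenvalue
$\pm1$.

\subsection{The companion lattice}
\begin{proposition}\label{prop:companion}
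Let $P\in\bZ[X]$ be $*$-symmetric of degree $2k$ with $P(1)P(-1)\neq0$, and put
\[ a_+=2P(1),\qquad a_-=2(-1)^{k+1}P(-1). \]
Then $\Lambda_{k+1,k+1}$ has a semisimple isometry with characteristic polynomial
$(X^2-1)P$ such that $V_+\cong\langle a_+\rangle$ and
$V_-\cong\langle a_-\rangle$.
\end{proposition}
\begin{proof}
Put $N=k+1$, $G=(X^2-1)P$ and $R=\bZ[X,X^{-1}]/(G)$. As $G$ is monic with
$G(0)=-1$, any $2N$ consecutive powers of $X$ form a $\bZ$-basis of $R$. The
Laurent polynomial
\begin{equation}\label{eq:relation}
X^{-N}G=X^N-X^{-N}+(\text{terms in $X^j$ with $|j|<N$})
\end{equation}
changes sign under $X\mapsto X^{-1}$, so this substitution induces an involution
$x\mapsto\bar x$ of $R$. Define a linear form $\ell:R\to\bZ$ by
\[ \ell(X^j)=0\quad(|j|<N),\qquad \ell(X^N)=1. \]
By \eqref{eq:relation} we have $\ell(X^{-N})=1$, and hence $\ell(\bar x)=\ell(x)$
for all $x$. So $b(x,y)=\ell(x\bar y)$ is a symmetric bilinear form.
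Multiplication by $X$ preserves it and has characteristic polynomial $G$. Since
$b(X^i,X^j)=\ell(X^{i-j})$, the Gram matrix of $1,X,\dots,X^{2N-1}$ is
\[ \begin{pmatrix}0&B\\ B^{\mathsf T}&0\end{pmatrix}, \]
where $B$ is an upper triangular $N\times N$ matrix with diagonal entries $1$.
Thus $R\cong\Lambda_{N,N}$.

For $\epsilon=\pm1$, the polynomial $u=(X+\epsilon)P$ satisfies $Xu=\epsilon u$
in $R$. It is monic of degree $2N-1$, so $\ell(X^{-k}u)=1$, that is,
$\ell(u)=\epsilon^k$. Therefore
\[ b(u,u)=\ell(\bar uu)=u(\epsilon)\,\ell(u)=2\epsilon^{k+1}P(\epsilon). \]
Lemma \ref{lem:semisimple} now gives the assertion.
\end{proof}

\begin{example}
For $P=X^2+X+1$ we get
$B=\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$. The eigenvectors
$1+2X+2X^2+X^3$ and $X^3-1$ have norms $6$ and $2$.
\end{example}

\subsection{Adjusting the linear factors}
\begin{proof}[Proof of Theorem \ref{th:main}]
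Adding $\Lambda_{1,1}$ with the isometry $\pm\mathrm{id}$ multiplies the
characteristic polynomial by $(X\mp1)^2$ and changes no index. So it suffices to
obtain the required indices with multiplicities of $X\mp1$ that are at most
$m_\pm$ and have the same parity.

Start with the isometry of Proposition \ref{prop:companion}, and let $\sigma_\pm$
be the sign of $a_\pm$. Since $\sigma_+\sigma_-=-e(P)$, we have
\begin{equation}\label{eq:sum}
\sigma_++\sigma_-\equiv1-e(P)\equiv i_++i_-\mod4.
\end{equation}

\textit{Case \textup{I}: $m_+$ and $m_-$ are odd.}
Choose $\eta=\pm1$ with $\eta\sigma_+\equiv i_+\bmod4$, and multiply the inner
product by $\eta$. The lines $V_\pm$ now have indices $\eta\sigma_\pm$. As
$\sigma_++\sigma_-$ is even, \eqref{eq:sum} gives
$\eta\sigma_-\equiv i_-\bmod4$.

\textit{Case \textup{II}: $m_+$ and $m_-$ are even.}
Choose $\eta=\pm1$ with $\sigma_++\eta\equiv i_+\bmod4$. Then
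$\sigma_--\eta\equiv i_-\bmod4$ by \eqref{eq:sum}. Add the lattice with Gram
matrix $\left(\begin{smallmatrix}0&\eta\\ \eta&0\end{smallmatrix}\right)$, with
the isometry that exchanges its basis vectors. The characteristic polynomial
becomes $(X^2-1)^2P$, and the planes
\[ V_+\cong\langle a_+,2\eta\rangle,\qquad V_-\cong\langle a_-,-2\eta\rangle \]
have the required indices modulo $4$.

It remains to remove $V_\pm$ when $m_\pm=0$. In that case $i_\pm=0$, so the plane
$V_\pm$ has index $0$. Moreover $|F(\pm1)|=2^{m_\mp}|P(\pm1)|$ is a square, so
$|a_\pm|$ is twice a square. Hence $V_\pm$ contains a rational isotropic line,
which is stable because it lies in an eigenspace. Lemma \ref{lem:reduction}
applied to this line removes the factor $(X\mp1)^2$. It preserves
semisimplicity, the index of the lattice, and the other eigenspace.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:split}]
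Necessity was recalled in the introduction. For sufficiency we need one solution
of \eqref{eq:ipm}. If $m_\pm$ are odd, take $(i_+,i_-)=(1,-e(P))$. If they are
even and not both $0$, one of $(1-e(P),0)$ and $(0,1-e(P))$ is a solution. If
both are $0$, then $e(P)=1$ by \eqref{eq:Square}, and we take $(0,0)$.
\end{proof}

\section{Change of index}\label{sec:change}
The two propositions of this section are versions of parts of the theory in
\cite{BT20,Ba20,Ba21,Ta23}. The sets $\Pi(f,f')$, and the idea of modifying
hermitian forms along a graph of factors, come from those papers. Two things
shorten the argument here. Theorem \ref{th:main} supplies a global solution to
start from, so no local existence theorem is needed. And
Lemma \ref{lem:quaternion} treats unramified, ramified and dyadic places at once.

\subsection{Good spaces}
\begin{definition}
Let $(K,\cO)$ be $(\bQ,\bZ)$ or $(\bQ_p,\bZ_p)$. A \textit{$t$-space} over $K$ is
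an inner product space with a semisimple isometry $t$ whose characteristic
polynomial lies in $\cO[X]$. It is \textit{good} if it is spanned by a $t$-stable
even unimodular lattice. It is \textit{hyperbolic} if it is spanned by two
$t$-stable totally isotropic subspaces.
\end{definition}

We write $V(f)=\ker f(t)$. Over $\bQ$ we also write $V_p=V\otimes\bQ_p$ and
$\idx_V=\idx_t$. We use two facts from \cite[Lemmas 3.1 and 1.1]{Mi69}. First,
$V$ is the orthogonal sum of a hyperbolic space and the spaces $V(f)$ with $f$
irreducible and $*$-symmetric. Second, let such an $f$ have degree greater than
$1$, and give $E=K[X]/(f)$ the involution $X\mapsto X^{-1}$. Then the invariant
inner products on $V(f)$ are the forms $\Tr_{E/K}\circ H$, with $H$ a
nondegenerate hermitian form over $E$.

\begin{lemma}\label{lem:good}
\textup{(i)} Hyperbolic spaces are good.
\textup{(ii)} If $V\oplus W$ and $W$ are good, so is $V$.
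\textup{(iii)} A $t$-space $V$ over $\bQ$ is good if and only if every $V_p$ is
good.
\end{lemma}
\begin{proof}
Every $t$-stable subspace is spanned by a finitely generated $t$-stable
$\cO$-module, since the characteristic polynomial is integral with constant term
$\pm1$. For (i), take such a module in one of the two isotropic subspaces, and
its dual in the other. For (ii), apply Lemma \ref{lem:reduction} to the good
space $V\oplus W\oplus W(-1)$ and the diagonal of $W\oplus W(-1)$. For (iii), a
$t$-stable even lattice spanning $V$ is unimodular at almost all $p$. If every
$V_p$ is good, replace its remaining completions by $t$-stable even unimodular
lattices. The converse is clear.
\end{proof}

\begin{proposition}\label{prop:split}
Let $V$ be a good $t$-space over $\bQ$ with characteristic polynomial $f_1f_2$,
where $f_1,f_2\in\bZ[X]$ are coprime and $*$-symmetric. If
$\Pi(f_1,f_2)=\emptyset$, then $V(f_1)$ is good. In particular, its index is
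divisible by $8$.
\end{proposition}
\begin{proof}
Fix $p$. Let $\cH$ be the set of the $h_g$, where $g$ runs over the $*$-symmetric
irreducible factors of $f_1$ in $\bZ_p[X]$. Write $f_1f_2=F'F''$, where $F'$
collects all irreducible factors $g$ with $h_g\in\cH$. The elements of $\cH$ are
$*$-symmetric, so $F'$ and $F''$ are too. Being coprime modulo $p$, they generate
the unit ideal of $\bZ_p[X]$. Thus every $t$-stable lattice splits along the
orthogonal decomposition $V_p=V'\oplus V''$, where $V'=V_p(F')$ and
$V''=V_p(F'')$. Hence $V'=V'(f_1)\oplus V'(f_2)$ is good.

No $*$-symmetric irreducible factor occurs in $V''(f_1)$, by the definition of
$\cH$. None occurs in $V'(f_2)$, since $p\notin\Pi(f_1,f_2)$. So these two spaces
are hyperbolic. By Lemma \ref{lem:good}, first $V'(f_1)$ and then
$V_p(f_1)=V'(f_1)\oplus V''(f_1)$ are good. As $p$ was arbitrary, $V(f_1)$ is
good.
\end{proof}

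\subsection{Quaternion spaces}
Let $g\in\bZ_p[X]$ be irreducible and $*$-symmetric. Let $\alpha$ be the class of
$X$ in $E=\bQ_p[X]/(g)$, and put $E_0=\bQ_p(\alpha+\alpha^{-1})$. Embed $E$ in
the quaternion division algebra $D$ over $E_0$; then $\Nrd(\alpha)=1$. Define the
$t$-space $Q_g$ to be $D$ with
\[ b(x,y)=\Tr_{E_0/\bQ_p}\Trd(x\bar y),\qquad t(x)=\alpha x. \]
If $g=X\mp1$, this is the anisotropic space of dimension $4$ over $\bQ_p$, with
$t=\pm\mathrm{id}$. Otherwise it is the trace of the anisotropic hermitian plane
over $E$.

\begin{lemma}\label{lem:quaternion}
If $h_g=h_{g'}$, then $Q_g\oplus Q_{g'}$ is good.
\end{lemma}
\begin{proof}
Let $\bF_q$ be the residue field of $E_0$. We recall the following from
\cite[Chapter II]{Vi80}. The reduced norm $D^\times\to E_0^\times$ is surjective.
The maximal order $\cO_D$ has maximal ideal $\cO_D\varpi$, where
$\pi=\Nrd(\varpi)$ is a uniformizer of $E_0$. Its residue field is $\bF_{q^2}$,
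on which $\Nrd$ induces $x\mapsto x^{q+1}$. Its dual under $\Trd(x\bar y)$ is
$\cO_D\varpi^{-1}$.

Let $c$ generate the inverse different of $E_0/\bQ_p$. Right multiplication by an
element of reduced norm $c$ commutes with $t$, so we may replace $b$ by
$\Tr_{E_0/\bQ_p}(c\Trd(x\bar y))$. Then $\cO_D$ is a $t$-stable even lattice with
dual $\cO_D\varpi^{-1}$. Sending $x\varpi^{-1}$ to the residue of $x$ identifies
its discriminant group with $\bF_{q^2}$. There $t$ acts as multiplication by the
residue $a$ of $\alpha$, which is a root of $h_g$ with $a^{q+1}=1$. The map
$z\mapsto p\Tr_{E_0/\bQ_p}(c\pi^{-1}z)$ induces a nonzero linear form
$\bF_q\to\bF_p$. So the discriminant form $\frac12b(y,y)\bmod\bZ_p$ equals
$\theta/p$, where
\[ \theta(x)=\Tr_{\bF_q/\bF_p}(\gamma x^{q+1})\qquad(x\in\bF_{q^2}) \]
for some $\gamma\in\bF_q^\times$. Define $\theta'$ likewise for $g'$. It suffices
to find a $t$-stable subspace of half dimension on which $\theta\oplus\theta'$
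vanishes, since its preimage is a $t$-stable even unimodular lattice.

Suppose $h_g=X\mp1$. Then $t$ acts as a scalar on $\theta\oplus\theta'$. The form
$\theta$ has $1+(q+1)(q/p-1)=q^2/p-(q-q/p)$ zeros, whereas the split form of the
same even dimension has $q^2/p+(q-q/p)$. So $\theta$ and $\theta'$ are both
nonsplit, and their sum is split.

Otherwise $a^q=a^{-1}\neq a$. Then $\kappa=\bF_p(a)\cong\bF_p[X]/(h_g)$ is not
contained in $\bF_q$, so $[\bF_{q^2}:\kappa]$ is odd. With
$\kappa_0=\kappa\cap\bF_q$ we have
\[ \theta(x)=\Tr_{\kappa_0/\bF_p}H(x,x),\qquad
H(x,y)=\Tr_{\bF_{q^2}/\kappa}(\gamma xy^q), \]
where $H$ is a hermitian form of odd rank over $\kappa$. The same holds for
$\theta'$. A hermitian form of even rank over a finite field has a totally
isotropic $\kappa$-subspace of half dimension, and such a subspace is $t$-stable.
\end{proof}

\subsection{Modifying the inner product}
An \textit{index map} for a $*$-symmetric polynomial $F$ assigns to each
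$*$-symmetric irreducible factor $g\in\bR[X]$, of multiplicity $m_g$, an integer
$\fri(g)$ with
\[ |\fri(g)|\leq m_g\deg g,\qquad \fri(g)\equiv m_g\deg g\mod 2\deg g. \]
For example, $\idx_V$ is an index map. For a rational factor $f$ of $F$, let
$\fri(f)$ be the sum of the $\fri(g)$ with $g\mid f$. Note that two index maps
always agree modulo $4$ on quadratic $g$.

\begin{lemma}\label{lem:twist}
Let $f\in\bZ[X]$ be irreducible and $*$-symmetric. Let $V$ be a $t$-space over
$\bQ$ with characteristic polynomial $f^m$, where $m\geq1$, and $m\geq3$ if
$\deg f=1$. Let $\fri$ be an index map for $f^m$ with $\fri\equiv\idx_V\bmod4$.
Let $T$ be a finite set of pairs $(p,g)$, with $g$ a $*$-symmetric irreducible
factor of $f$ in $\bZ_p[X]$, such that
\[ \#T\equiv(\fri(f)-\idx_V(f))/4\mod2. \]
Then there is a $t$-space $V'$ over $\bQ$ with characteristic polynomial $f^m$
and $\idx_{V'}=\fri$ such that, for every $p$,
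\[ V'_p\oplus V_p(-1)\cong
(\text{a hyperbolic space})\oplus\bigoplus_{g:\,(p,g)\in T}Q_g. \]
\end{lemma}
\begin{proof}
Suppose $\deg f=1$. In dimension at least $3$, a rational form exists with given
determinant, signature and Hasse--Witt invariants, provided that these are
compatible at $\infty$ and satisfy the product formula
\cite[Chapter IV, Proposition 7]{Se73}. Changing the index by $4j$ keeps the sign
of the determinant, and changes the real Hasse--Witt invariant exactly when $j$
is odd. So there is a form $V'$ of index $\fri(f)$, with the dimension and
determinant of $V$, such that $V'_p\not\cong V_p$ exactly for the primes in $T$.
The form $V'_p\oplus V_p(-1)$ has even dimension and trivial discriminant. Its
anisotropic part therefore has dimension $4$ at these primes, and is zero at the
others.

Suppose $\deg f>1$. Let $E=\bQ[X]/(f)$, and let $E_0$ be the fixed field of its
involution. The places of $E_0$ that do not split in $E$ correspond to the
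$*$-symmetric irreducible factors of $f$ over $\bR$ and the fields $\bQ_p$. Let
$H=\langle a_1,\dots,a_m\rangle$ be the hermitian form of $V$. At a nonsplit real
place $g$ we have $\idx_V(g)=2\sum_j\operatorname{sgn}(a_j)$. By weak
approximation, choose $H'=\langle a'_1,\dots,a'_m\rangle$ with signs that give
the index map $\fri$. The element $c=\det H'/\det H$ is negative at $g$ exactly
when $(\fri(g)-\idx_V(g))/4$ is odd. By Hilbert reciprocity, the set $T_0$ of
finite places where $c$ is not a local norm satisfies $\#T_0\equiv\#T\bmod2$.

Any finite set of nonsplit places of even cardinality is the set of places where
some $\mu\in E_0^\times$ is not a local norm \cite[71:19 and 71:19a]{OM73}. Apply
this to the symmetric difference of $T$ and $T_0$, and replace $a'_1$ by
$\mu a'_1$. This keeps the index map and makes $T_0=T$. Let $V'$ be the trace of
$H'$. Hermitian forms over a $p$-adic field are classified by rank and by
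determinant modulo norms \cite[Example 10.1.6]{Sc85}. So at a finite nonsplit
place, the anisotropic part of $H'\oplus(-H)$ is a plane if the place is in $T$,
and zero otherwise. Split places contribute hyperbolic spaces.
\end{proof}

We regard a set of polynomials as a graph, joining $f$ and $f'$ when
$\Pi(f,f')\neq\emptyset$.

\begin{proposition}\label{prop:connected}
Let $V$ be a good $t$-space over $\bQ$ with characteristic polynomial $F$. Let
$J$ be a connected set of $*$-symmetric irreducible factors of $F$ in $\bZ[X]$,
containing $X\mp1$ only if $m_\pm\geq3$. Let $\fri$ be an index map for $F$ such
that $\fri(F)\equiv0\bmod8$, $\fri\equiv\idx_V\bmod4$, and $\fri(g)=\idx_V(g)$
unless $g$ divides an element of $J$. Then there is a good $t$-space over $\bQ$
with characteristic polynomial $F$ and index map $\fri$.
\end{proposition}
\begin{proof}
The integers $n_f=(\fri(f)-\idx_V(f))/4$ for $f\in J$ have even sum, because the
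index of $V$ is divisible by $8$. Arrange the vertices with odd $n_f$ in pairs,
and join each pair by a path. Start with empty sets $T_f$. For each edge
$\{f,f'\}$ of each path, choose a prime $p$ and $*$-symmetric irreducible factors
$g\mid f$ and $g'\mid f'$ in $\bZ_p[X]$ with $h_g=h_{g'}$. Switch the membership
of $(p,g)$ in $T_f$ and of $(p,g')$ in $T_{f'}$. At the end
$\#T_f\equiv n_f\bmod2$. Moreover, for each $p$ and each $h\in\bF_p[X]$, the
union of the $T_f$ contains an even number of pairs $(p,g)$ with $h_g=h$.

For each $f\in J$, replace the summand $V(f)$ by the space that
Lemma \ref{lem:twist} gives for $T_f$. The resulting space $V'$ has index map
$\fri$. By Lemmas \ref{lem:quaternion} and \ref{lem:good}\,(i), every
$V'_p\oplus V_p(-1)$ is good. Hence $V'$ is good by Lemma \ref{lem:good}\,(ii)
and (iii).
\end{proof}

\section{Dynamical degrees of K3 surface automorphisms}\label{sec:K3}
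The \textit{dynamical degree} of an automorphism of a complex K3 surface is its
spectral radius on the second cohomology. A \textit{Salem number} is a real
algebraic integer $\lambda>1$ that is conjugate to $\lambda^{-1}$ and whose other
conjugates have absolute value $1$. We call it \textit{nonprojectively
realizable} if it is the dynamical degree of an automorphism of a nonprojective
K3 surface. As in \cite{Ta25}, the only geometric input is the following
consequence of the Torelli theorem and the surjectivity of the period map.

\begin{proposition}[{\cite[Proposition 7.4]{Ta23}}]\label{prop:Torelli}
Let $\lambda$ be a Salem number with minimal polynomial $S$ of degree $d$, where
$4\leq d\leq22$. Then $\lambda$ is nonprojectively realizable if and only if
there is a good $t$-space $V$ over $\bQ$ of dimension $22$ with characteristic
polynomial $SC$, where $C$ is a product of cyclotomic polynomials, $V(S)$ has
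signature $(3,d-3)$, and $V(C)$ is negative definite.
\end{proposition}

\begin{lemma}[{cf.\ \cite[Lemma 6.12]{Ta23}}]\label{lem:nonsquare}
Let $f\in\bZ[X]$ be $*$-symmetric and $\epsilon=\pm1$. If $|f(\epsilon)|$ is not
a square, then $\Pi(f,X-\epsilon)\neq\emptyset$.
\end{lemma}
\begin{proof}
Choose $p$ at which $f(\epsilon)$ has odd valuation. The irreducible factors of
$f$ in $\bZ_p[X]$ that are not $*$-symmetric come in pairs $g,g^*$, and
$g^*(\epsilon)/g(\epsilon)$ is a unit. So some $*$-symmetric irreducible factor
$g$ has $p\mid g(\epsilon)$, that is, $h_g=X-\epsilon$.
\end{proof}

From now on $d\in\{10,18\}$ and $\rho=22-d$, so $\rho\equiv4\bmod8$. We write
$\varphi(l)=\deg\Phi_l$.

\begin{proof}[Proof of necessity in Theorem \ref{th:K3}]
Let $V$ and $C$ be as in Proposition \ref{prop:Torelli}, and suppose that
$\Pi(S,\Phi_l)=\emptyset$ for all $l\in\cC_d$. By Lemma \ref{lem:nonsquare} the
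numbers $|S(\pm1)|$ are squares. Since $SC$ satisfies \eqref{eq:Square}, so are
the numbers $|C(\pm1)|$.

The space $V(C)$ has index $-\rho\not\equiv0\bmod8$. By
Proposition \ref{prop:split}, $C$ therefore has a factor $\Phi_l$ with
$l\notin\cC_d$. As $\varphi(l)\leq\rho$, we have $l\in\{5,8,10\}$ if $d=18$, and
$l\in\{13,20,26\}$ if $d=10$. Unless $l=20$, this means that $C=\Phi_l$ and that
one of $C(\pm1)$ is prime, a contradiction.

So $d=10$ and $C=\Phi_{20}C'$ with $\deg C'=4$. Since $\Phi_{20}(\pm1)=1$, the
polynomial $C'$ is not $\Phi_5$, $\Phi_8$ or $\Phi_{10}$. It is thus a product of
polynomials $\Phi_j$ with $j\in\cC_{18}\subset\cC_{10}$. The order of a root of
$\Phi_j$ modulo $p$ is the prime-to-$p$ part of $j$. Hence
$p\in\Pi(\Phi_{20},\Phi_j)$ would force $p=5$ and $j=4$. But $\Phi_4$ splits over
$\bZ_5$ into two factors that are not $*$-symmetric. Therefore
$\Pi(C',S\Phi_{20})=\emptyset$. As $V(C')$ has index $-4$, this contradicts
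Proposition \ref{prop:split}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{th:K3}]
Take the least $l\in\cC_d$ with $\Pi(S,\Phi_l)\neq\emptyset$. Put $F=SC$, where
$C$ is the following polynomial of degree $\rho$:
\[
\begin{array}{l|l|l}
l & C & \text{where}\\ \hline
1,2 & (X-\epsilon)^{\rho-1}(X+\epsilon) & \Phi_l=X-\epsilon\\
3,4,\dots,11,14,16,18,22 &
\Phi_l\cdot(X-\epsilon)^{\rho-1-\varphi(l)}(X+\epsilon) &
\text{$\epsilon=\pm1$, $\Phi_l(\epsilon)$ is prime}\\
15,24 & \Phi_l\Phi_3\cdot(X^2-1) & \\
30 & \Phi_l\Phi_6\cdot(X^2-1) & \\
12,21,28,36,42 & \Phi_l^{\rho/\varphi(l)} &
\end{array}
\]
The multiplicities $m_\pm$ are odd or zero. In the first four rows $F(\pm1)=0$.
In the last row $\Phi_l(\pm1)=1$, and the $|S(\pm1)|$ are squares by
Lemma \ref{lem:nonsquare} and the minimality of $l$. So the $|F(\pm1)|$ are
always squares.

Let $J$ consist of the irreducible factors of $F$ other than linear factors of
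multiplicity $1$. We claim that $J$ is connected. By hypothesis $S$ is joined to
$\Phi_l$. In the second row $\Phi_l$ is joined to $X-\epsilon$ by
Lemma \ref{lem:nonsquare}. For $(l,j,p)=(15,3,5)$, $(24,3,2)$, $(30,6,5)$, both
$\Phi_l$ and $\Phi_j$ are irreducible over $\bQ_p$, and
$\Phi_l\equiv\Phi_j^4\bmod p$. This proves the claim.

Write $F=(X-1)^{m_+}(X+1)^{m_-}P$ as before. The real roots of $P$ are the simple
roots $\lambda^{\pm1}$, where $\lambda$ is the Salem number. So $P(1)<0<P(-1)$.
Since $\deg P=22-m_+-m_-$, we get $e(P)=(-1)^{(m_++m_-)/2}$. Thus $i_\pm=-m_\pm$
satisfy \eqref{eq:ipm}. Theorem \ref{th:main} gives a good $t$-space $V$ with
characteristic polynomial $F$ and $\idx_V(X\mp1)\equiv-m_\pm\bmod4$. If $m_\pm=1$,
this congruence is an equality.

Define an index map by $\fri(g)=2$ for one real irreducible quadratic factor $g$
of $S$, and $\fri(g)=-m_g\deg g$ for all other $g$. Then $\fri(S)=6-d$ and
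$\fri(F)=-16$, so Proposition \ref{prop:connected} applies to $V$, $J$ and $\fri$.
The space it produces satisfies the conditions of
Proposition \ref{prop:Torelli}.
\end{proof}

\begin{thebibliography}{BMS26}
\bibitem[Ba21]{Ba21} E.~Bayer-Fluckiger, Isometries of lattices and automorphisms
of K3 surfaces, arXiv:2107.07583.
\bibitem[Ba22]{Ba22} E.~Bayer-Fluckiger, Automorphisms of K3 surfaces,
signatures, and isometries of lattices, arXiv:2209.06698.
\bibitem[Ba24]{Ba20} E.~Bayer-Fluckiger, Isometries of lattices and Hasse
principles, J. Eur. Math. Soc. 26 (2024), 3365--3428.
\bibitem[BMS26]{BMS26} E.~Bayer-Fluckiger, S.~Muller and M.~Sch\"utt, Dynamical
degrees of automorphisms of non-projective hyperk\"ahler manifolds,
arXiv:2610.14243.
\bibitem[BT20]{BT20} E.~Bayer-Fluckiger and L.~Taelman, Automorphisms of even
unimodular lattices and equivariant Witt groups, J. Eur. Math. Soc. 22 (2020),
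3467--3490.
\bibitem[BH89]{BH89} F.~Beukers and G.~Heckman, Monodromy for the hypergeometric
function ${}_nF_{n-1}$, Invent. Math. 95 (1989), 325--354.
\bibitem[GM02]{GM02} B.H.~Gross and C.T.~McMullen, Automorphisms of even
unimodular lattices and unramified Salem numbers, J. Algebra 257 (2002),
265--290.
\bibitem[IT22]{IT22} K.~Iwasaki and Y.~Takada, Hypergeometric groups and dynamics
on K3 surfaces, Math. Z. 301 (2022), 835--891.
\bibitem[JR14]{JR14} F.~Jouve and F.~Rodriguez-Villegas, On the bilinear
structure associated to Bezoutians, J. Algebra 400 (2014); arXiv:1004.4208.
\bibitem[Mi69]{Mi69} J.~Milnor, On isometries of inner product spaces, Invent.
Math. 8 (1969), 83--97.
\bibitem[OM73]{OM73} O.T.~O'Meara, \textit{Introduction to Quadratic Forms},
Springer, 1973.
\bibitem[Sc85]{Sc85} W.~Scharlau, \textit{Quadratic and Hermitian Forms},
Springer, 1985.
\bibitem[Se73]{Se73} J.-P.~Serre, \textit{A Course in Arithmetic}, Springer, 1973.
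\bibitem[Ta23]{Ta23} Y.~Takada, Lattice isometries and K3 surface automorphisms:
Salem numbers of degree 20, J. Number Theory 252 (2023); arXiv:2210.12946.
\bibitem[Ta25]{Ta25} Y.~Takada, Characteristic polynomials of isometries of even
unimodular lattices, Acta Arith. 217 (2025), 333--378; arXiv:2401.12620.
\bibitem[Vi80]{Vi80} M.-F.~Vign\'eras, \textit{Arithm\'etique des alg\`ebres de
quaternions}, Lecture Notes in Math. 800, Springer, 1980.
\end{thebibliography}

\end{document}
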